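# A short proof of the existence of pseudograph associahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carr, Devadoss and Forcey proved that the tubings of a finite graph with loops and multiple edges form the face poset of a simple polyhedron. We give a one-page proof. We write down a linear system, show that the inequalities tight at any solution form a tubing, and exhibit a solution for every tubing. Loops, multiple edges and disconnected graphs are treated together, and the case of simple graphs is not assumed.

## 1. The theorem and its earlier proofs

Let $G$ be a finite graph with $n\ge1$ nodes, possibly disconnected, with loops and multiple edges allowed. We identify a subgraph $H$ with its set of nodes and edges, so $|H|$ counts both.

A *bundle* is the set of all edges joining two given distinct adjacent nodes. It may be a single edge, and loops lie in no bundle. A subgraph *spans* a bundle if it contains both of these nodes. It is *filled* if it contains an edge of every bundle that it spans. The following definitions are those of [2].

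- A *tube* is a nonempty, connected, filled subgraph other than $G$.
- Two distinct tubes are *compatible* if one contains the other, or if they are disjoint and no edge of $G$ joins them.
- A *tubing* is a set of pairwise compatible tubes that does not include all the components of $G$.

Let $r$ be the least number of edges whose removal makes $G$ simple. This is the number of edges minus the number of bundles.

Let $\mathbb R^G$ have a basis vector $\delta_i$ for each node or edge $i$, and write $x(S)=\sum_{i\in S}x_i$. Put $c=|G|+2$, and define $P\subseteq\mathbb R^G$ by

$$
x(G)=c^{|G|},\qquad x(B)=0\ \text{ for every bundle }B,\qquad x(t)\ge c^{|t|}\ \text{ for every tube }t. \tag{1}
$$

**Theorem.** *$P$ is a simple polyhedron of dimension $n-1+r$. Its poset of nonempty faces is isomorphic to the set of tubings under reverse inclusion, and faces of codimension $k$ correspond to tubings with $k$ tubes. If $G$ has no loops, $P$ is a polytope. Otherwise $P$ is pointed and unbounded, and its recession cone is simplicial with one ray for each loop.*

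This is Theorem 1 of [2], with an explicit polyhedron. There, an unbounded polyhedron of this kind is called a "polytopal cone"; it may have several vertices.

### Earlier proofs

For simple graphs the theorem is due to Carr and Devadoss [1]. For pseudographs I know of three proofs.

1. Carr, Devadoss and Forcey [2, Theorem 6] truncate a product of simplices and rays in two stages. The first stage uses the theorem of [1]. The second is an induction that tracks which faces meet after each truncation. Disconnected graphs are treated separately.
2. The same paper [2, Theorem 11 and Lemmas 15–17] defines vertex coordinates recursively for loopless graphs. It compares their convex hull with an intersection of halfspaces, using an induction on tubes and a case analysis based on "bundle compatibility". Loops then require an auxiliary graph with ghost nodes [2, Corollary 14].
3. Devadoss, Forcey, Reisdorf and Showers [5] prove a generalization to posets, which includes the loopless case. They use induction on the poset and two truncation algorithms, each verified by a further induction.

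Choi, Park and Park [3] build on the first construction to obtain Delzant realizations.

### What is new

The linear forms in (1) already appear in [2]. Exponential right-hand sides go back to Stasheff and Shnider [8], and were used for graphs in [4] and for hypergraphs in [6]. Comparing two sets with their union and intersection is also standard. The simplification comes from two further ideas.

- **Bundles have sum zero.** A missing bundle can then be added to a subgraph without changing its sum. So the right-hand sides need depend only on $|t|$, and one inequality excludes every kind of incompatible pair.
- **The bundle equations can be imposed last.** Without them, it is easy to write down a point for any tubing. One transfer of weight per bundle then enforces them and preserves the set of tight inequalities.

The proof needs no truncations, no convex hull comparison and no reduction between classes of graphs. It is contained entirely in Section 2. Section 3 adds integer vertices, the theorem of [5] and the truncation theorem of [2].

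## 2. The proof

Call a tube $t$ *tight* at $x\in P$ if $x(t)=c^{|t|}$.

**Lemma 1.** *The tubes tight at a point $x\in P$ form a tubing.*

*Proof.* For a subgraph $H$, form $\widehat H$ by adding every bundle that $H$ spans but does not meet. Then $x(\widehat H)=x(H)$. Since $\widehat H$ is filled, each of its components is a tube or $G$. Hence

$$
x(H)\ge0\quad\text{for every subgraph }H. \tag{2}
$$

Let $a\neq b$ be incompatible tubes. They meet or are joined by an edge, so $U=\widehat{a\cup b}$ is connected, and is therefore a tube or $G$. They are not nested, so $U$ properly contains both. By (2) and $c\ge3$,

$$
x(a)+x(b)=x(U)+x(a\cap b)\ \ge\ c^{|U|}\ >\ c^{|a|}+c^{|b|}. \tag{3}
$$

Thus $a$ and $b$ are not both tight. Finally, if $G$ has $k\ge2$ components, they are not all tight, since that would give $x(G)\le k\,c^{|G|-1}<c^{|G|}$. ∎

**Lemma 2.** *Every tubing $T$ is the set of tubes tight at some point of $P$.*

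*Proof.* Let $T^+=T\cup\{G\}$. Any two of its members are nested or disjoint, so every nonempty subset of $G$ lies in a smallest member.

The *children* of $s\in T^+$ are the maximal members of $T$ properly contained in $s$. They are disjoint, and no edge joins two of them. The *core* $s^\circ$ is the set of nodes and edges of $s$ lying in no child. It is nonempty: otherwise the children would be the components of $s$, which is impossible for connected $s$ and forbidden for $s=G$. The cores partition $G$, and each member of $T^+$ is the union of the cores of the members it contains.

*Step 1: ignore the bundle equations.* For $s\in T^+$ put

$$
m_s=c^{|s|}-\sum_{a\text{ child of }s}c^{|a|},\qquad y_i=\frac{m_s}{|s^\circ|}\quad(i\in s^\circ).
$$

By telescoping, $y(s)=c^{|s|}$ for every $s\in T^+$. If $s$ has $k$ children, then $m_s\ge(c-k)c^{|s|-1}$ and $k+|s^\circ|\le|s|<c$. So $y_i>c^{|s|-1}$ for $i\in s^\circ$. In particular, all coordinates of $y$ are positive.

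Let $t\notin T$ be a tube, and let $s$ be the smallest member of $T^+$ containing it. Since $t$ is connected and lies in no child of $s$, it meets $s^\circ$. As $t\ne s$, we get $y(t)>c^{|s|-1}\ge c^{|t|}$.

*Step 2: impose them.* For a bundle $B$, let $s$ be the smallest member of $T^+$ spanning $B$. Being filled, $s$ contains an edge $e_B\in B$. No child spans $B$, so $e_B\in s^\circ$. The two ends of $e_B$ lie neither in the same child nor in two different children, so some end $v_B$ also lies in $s^\circ$. Put

$$
x=y+\sum_B y(B)\,(\delta_{v_B}-\delta_{e_B}). \tag{4}
$$

Then $x(B)=0$ for every bundle. A subgraph containing $e_B$ contains $v_B$, so $x(t)\ge y(t)$ for every tube $t$. Since $e_B$ and $v_B$ lie in the same core, $x(s)=y(s)$ for every $s\in T^+$. Hence $x\in P$, and its tight tubes are exactly those of $T$. ∎

**Proof of the Theorem.** We use the elementary description of the faces of a polyhedron [7, Chapter 8]. The nonempty faces correspond bijectively, reversing inclusion, to the sets of inequalities that occur as the tight set of a point. The affine hull of a face is given by the defining equations together with its tight inequalities, read as equations.

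By Lemmas 1 and 2, the tight sets of $P$ are exactly the tubings. This gives the face poset.

The empty set is a tubing, so the affine hull of $P$ is given by the equations in (1). These are independent, because bundles are disjoint and contain no nodes. Thus $\dim P=|G|-1-\#\{\text{bundles}\}=n-1+r$.

Every subset of a tubing $T$ is a tubing. Adding the tubes of $T$ one at a time therefore gives a strictly decreasing chain of faces, with one new equation at each step. So the face of $T$ has codimension $|T|$. It lies in exactly $|T|$ facets, one for each of its tubes, and hence $P$ is simple.

The recession cone of $P$ is given by $z(G)=0$, $z(B)=0$ and $z(t)\ge0$. As in (2), such a vector has $z(H)\ge0$ for every subgraph $H$. Taking $H=G-e$ gives $z_e\le0$ for every edge $e$, so $z$ vanishes on all edges in bundles. Let $H_v$ consist of the node $v$ and its loops. The numbers $z(H_v)\ge0$ sum to $z(G)=0$, so all are zero.

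Thus $z$ is a nonnegative combination of the vectors $\delta_v-\delta_\ell$, where $\ell$ is a loop at $v$. These vectors are linearly independent and lie in the recession cone, so they generate it. In particular, $P$ is pointed, and it is bounded exactly when $G$ has no loops. ∎

**Example.** Let $G$ be an edge $e=uv$ with a loop $\ell$ at $v$, so $c=6$. The tubes are $\{u\}$, $\{v\}$, $\{u,v,e\}$ and $\{v,\ell\}$. After eliminating $x_e$ and $x_\ell$, system (1) reads

$$
x_u\ge6,\qquad x_v\ge6,\qquad x_u+x_v\ge216,\qquad x_u\le1260.
$$

This region has three vertices, two bounded edges and two rays, as in [2, Figure 4(b)].

## 3. Supplements

Nothing in this section is needed for the Theorem.

### 3.1 Integer vertices

Let $T$ be a maximal tubing. In Step 1, place all of $m_s$ on any one element of $s^\circ$ instead of spreading it evenly, and then apply (4). The result is an integer vector with $x(B)=0$ for every bundle and $x(s)=c^{|s|}$ for every $s\in T^+$. By the Theorem, these equations determine the vertex of $T$.

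So $P$ has explicit integer vertices, with or without loops. The coordinates differ from those of [2, Theorem 11].

### 3.2 The poset associahedra of [5]

Let $\Pi$ be a finite nonempty poset, and put $\partial p=\{q:q<p\}$. A *bundle* $B$ is a class of elements with the same set $\partial p$, which we denote by $\partial B$. Call $B$ an *upper* bundle if $\partial B\neq\emptyset$. The only other bundle is the set of minimal elements.

A lower set *spans* $B$ if it contains $\partial B$, and is *filled* if it meets every upper bundle it spans. A *tube* is a nonempty, proper, connected, filled lower set. A *tubing* is a family of pairwise nested or disjoint tubes that does not cover $\Pi$ and in which every subfamily has filled union.

**Proposition 3.** *Suppose $\Pi$ has $b$ bundles. In (1), replace $G$ by $\Pi$ and let $B$ range over the upper bundles. The result is a simple polytope of dimension $|\Pi|-b$ whose face poset is the set of tubings under reverse inclusion.*

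The existence of such a polytope is the main theorem of [5].

*Proof.* Read "lower set" for "subgraph" in Section 2, with the following changes.

In Lemma 1, form $\widehat H$ by repeatedly adding an upper bundle that is spanned but not met. This preserves $x(H)$ and connectedness. So (2) holds, and (3) shows that tight tubes which meet are nested.

Suppose the union of some family of tight tubes spans but does not meet an upper bundle $B$. Let $a_1,\dots,a_k$ be the maximal members of the family that meet $\partial B$. Then $H=a_1\cup\dots\cup a_k\cup B$ is a connected lower set, and $U=\widehat H$ properly contains each $a_i$. This gives $\sum_i c^{|a_i|}=x(U)\ge c^{|U|}$, which is impossible since $k<c$. If the tight tubes covered $\Pi$, the maximal ones would give the same contradiction with $U=\Pi$.

In Lemma 2, the cores are nonempty because tubes are connected and $T$ does not cover $\Pi$. Step 1 is unchanged. In Step 2, no child of $s$ meets $B$, since it would then span $B$. So $e_B\in s^\circ$. The union of the children is filled and does not meet $B$, so it does not span $B$. We can therefore choose $v_B\in\partial B\cap s^\circ$.

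Treat the upper bundles in order of decreasing $|\partial B|$, each time moving the current sum of $B$ from $e_B$ to $v_B$. Since $|\partial v_B|<|\partial B|$, treated bundles are not disturbed and every amount moved is positive. The rest of Step 2 and the deduction of the face structure are unchanged.

Finally, a recession vector $z$ has sum zero on every bundle and nonnegative sum on every lower set. The set $\{p\}\cup\{q:|\partial q|<|\partial p|\}$ is a lower set made of $p$ and whole bundles, so $z_p\ge0$ for every $p$. Hence $z=0$. ∎

### 3.3 The truncation theorem of [2]

Let $G$ be connected, with $\lambda$ loops and underlying simple graph $G_0$. Let $P_0$ be the polytope (1) for $G_0$, and put

$$
Q=P_0\times\prod_B\Delta_{|B|-1}\times[0,\infty)^{\lambda}.
$$

Write $\bar t$ for the subgraph of $G$ induced on the nodes of $t$, and call $t$ *full* if $t=\bar t$. Call a tube *basic* if it is full, or if it is $G-e$ where $e$ is a loop or has a parallel edge.

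The basic tubes label the facets of $Q$. Full tubes label those coming from $P_0$, and the tubes $G-e$ label the rest. A set of these facets has a common point exactly when its full tubes are pairwise compatible and the edges $e$ of its tubes $G-e$ exhaust no bundle.

List the other tubes as $t_1,\dots,t_m$ in order of nondecreasing size. The face assigned to $t_j$ in [2] is the intersection of the facets in

$$
\sigma_j=\bigl(\{\bar t_j\}\setminus\{G\}\bigr)\cup\{G-e: e\in\bar t_j\setminus t_j\}.
$$

**Proposition 4** ([2, Theorem 6]). *Truncate these faces of $Q$ in the given order, and label the $j$-th new facet by $t_j$. A set of facets of the result has a common point if and only if it is a tubing.*

*Proof.* Let $K_j$ be the complex of sets of facets with a common point after $j$ truncations. Truncation is dual to stellar subdivision. That is, $K_j$ consists of the sets $\tau\in K_{j-1}$ not containing $\sigma_j$, together with $\tau\cup\{t_j\}$ for each such $\tau$ with $\tau\cup\sigma_j\in K_{j-1}$.

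*Every tubing $T$ lies in $K_m$.* We use intermediate sets in the manner of [5]. Form $T_j$ from $T$ by replacing each $t_i\in T$ with $i>j$ by the members of $\sigma_i$. We show by induction that $T_j\in K_j$ for every $T$. Applied to $T=\{t_{j+1}\}$, this also shows that the next face to be truncated exists.

The full tubes of $T_0$ have the form $\bar s$ with $s\in T$, so they are pairwise compatible. The edge $e_B$ of Lemma 2 lies in every member of $T$ spanning $B$, so no bundle is exhausted. Thus $T_0\in K_0$.

For the inductive step, the subdivision rule shows that it suffices to prove $\sigma_j\not\subseteq T_j$. Suppose otherwise, and put $t=t_j$ and $R=T^+\setminus\{t_1,\dots,t_j\}$. Then some $s\in R$ has $\bar s=\bar t$, and for each $e\in\bar t\setminus t$ some $s_e\in R$ has $e\in\bar s_e\setminus s_e$. Among $s$ and those $s_e$ contained in $s$, choose a minimal one, $w$.

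If $w$ contained some $e\in\bar t\setminus t$, it would meet $s_e$ without lying inside it. This would force $s_e\subsetneq w$, contrary to minimality. So $w\subseteq t$. Moreover, $w$ is not full: no $s_e$ is full, and if $w=s$ then $w\subseteq t\subsetneq\bar w$. Hence $w$ has the form $G-e$, or is $t_i$ with $i>j$. In either case $w\ne t$ and $|w|\ge|t|$, a contradiction.

*Every member of $K_m$ is a tubing.* Let $[S]$ be the indicator vector of $S\subseteq G$ modulo the span of the indicator vectors of $G$ and of the bundles. This quotient space is the direct sum of the span of the vectors $[H_v]$, the spans of the edges of each bundle, and one line for each loop.

We have $[t]=\sum_{v}[H_v]$, summed over the nodes of $t$, when $t$ is full, and $[G-e]=-[\{e\}]$. So the vectors of the basic tubes realize $K_0$ as a simplicial fan, the product of the normal fans of the factors of $Q$. Since $[t_j]=\sum_{u\in\sigma_j}[u]$, stellar subdivision realizes $K_m$ as a simplicial fan with rays $[t]$.

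By the Theorem, the cones of the tubings form the inner normal fan of $P$. They therefore cover the cone generated by all the $[t]$. We have shown that they belong to the fan $K_m$, so that fan has no other cones. ∎
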